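\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\KK}{${\cal KK}$}
\newcommand{\M}{{\cal M}}
\newcommand{\pol}{\mathsf{e}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{Exact Unweighted CEEX Events at Polynomial Cost:\\
A New Algorithm for {\KK}MC-hh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\KK}MC-hh describes Z production and decay in hadron collisions with
${\cal O}(\alpha^2L)$ coherent exclusive exponentiation (CEEX). Its $n$-photon
amplitude is a sum over $2^n$ partitions, and the bound on its interference weight
also grows as $2^n$. We remove both exponentials without changing the matrix
element. For infrared-finite residuals of any fixed order that are analytic in the
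boson momentum, we prove that the amplitude can be evaluated to accuracy $\delta$ in
time polynomial in $n$, $\sqrt{\hat s}/\Gamma_Z$ and $\ln(1/\delta)$. We then
construct a generator of exactly distributed unweighted events, with initial--final
interference and exact recoil, whose maximum weight depends on neither $n$ nor the
infrared cutoff $\epsilon$. Its mean cost is linear in $\ln(1/\epsilon)$, whereas
enumeration costs a power of $1/\epsilon$. The results are analytical; no
implementation is reported.
\end{abstract}

The generator \KK{MC}-hh~\cite{source,kkmchh} carries the coherent exclusive
exponentiation (CEEX)~\cite{ceex} of \KK{MC}~\cite{kkmc} over to hadron collisions.
It joins ${\cal O}(\alpha^2L)$ amplitudes for $q\bar q\to\ell\bar\ell+n\gamma$, where
$L$ is the collinear logarithm, and ${\cal O}(\alpha)$ EW corrections to parton
densities and a QCD shower. CEEX is the amplitude-level form of the YFS
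theory~\cite{yfs}. It retains the interference across the Z resonance by summing,
before squaring, over the $2^n$ partitions of the photons between the initial and
final states. This has two costs. Enumerating the partitions takes a time exponential
in $n$. In addition, events are drawn from an incoherent crude distribution, relative
to which the interference weight can reach $2^n$; its tail is controlled by an
empirical enhancement of the multiplicity (Sect.~3.9 of Ref.~\cite{kkmc}). The recent
CEEX programs~\cite{kkmcee,acraic,dave} are built on the same partition sum. Here we
show that both costs can be avoided.

We begin by writing the CEEX cross section in a convenient form and isolating the one
property of the residuals that we need. Next comes the evaluation of the amplitude
(Theorem~1), and after it the generator (Theorem~2). A comparison with other programs
closes the paper.

We work in the parton cms in units $\sqrt{\hat s}/2=1$. The massive quarks have
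momenta $p_{1,2}$, the leptons have momenta $q_{1,2}$ and mass $m$, and the photons
have momenta $k_i$ and energies $\omega_i<1$. We put $P=p_1+p_2$, $Q=q_1+q_2$ and
$K=P-Q$. The cuts are arbitrary, provided they imply $Q^2\ge s_0\ge8m^2$. For the
ATLAS-motivated cuts~\cite{atlas} of Ref.~\cite{source}, $s_0=(80\ {\rm GeV})^2$.
Then $K$, and every partial sum of photon momenta, lies in the compact convex set
${\cal K}$ of forward vectors for which $P-K$ is forward and $(P-K)^2\ge s_0$.

For a photon with polarization vector $\pol$, we normalize the measure and the
initial- and final-state soft factors as
\begin{gather}
d\mu(k)=\frac{d\omega}{\omega}\,\frac{d^2\hat k}{4\pi}\,\frac12\sum_{\rm hel},
\nonumber\\
a=-\sqrt{\frac{2\alpha}{\pi}}\,Q_q\,\omega\,\pol^*\!\cdot\!
\Big(\frac{p_1}{p_1k}-\frac{p_2}{p_2k}\Big),\qquad
b=\sqrt{\frac{2\alpha}{\pi}}\,Q_\ell\,\omega\,\pol^*\!\cdot\!
\Big(\frac{q_1}{q_1k}-\frac{q_2}{q_2k}\Big).
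\end{gather}
These factors do not depend on $\omega$. The incoherent crude density of one photon is
\begin{equation}
\phi^2=\phi_I^2+\phi_F^2,\qquad
\phi_I^2=\frac{\alpha}{\pi}Q_q^2\frac{2p_1p_2\,\omega^2}{(p_1k)(p_2k)},\qquad
\phi_F^2=\frac{\alpha}{\pi}Q_\ell^2\frac{2q_1q_2\,\omega^2}{(q_1k)(q_2k)} .
\end{equation}
Since $2|\pol^*\!\cdot V|^2=-V^2$ for real $V$ with $Vk=0$, we have $|a|\le\phi_I$,
$|b|\le\phi_F$ and $|a|+|b|\le\sqrt2\,\phi$. In the pair rest frame
$\phi_F^2\propto(1+\beta^2)/(1-\beta^2\cos^2\theta)$, which increases with the lepton
velocity $\beta$. The angular averages of $|a+b|^2$ and $\phi^2$ are elementary
Lorentz-invariant functions. We call the first $\gamma(q)$. The second is at most its
value at $Q^2=P^2$, which we call $\bar\gamma={\cal O}(\alpha L)$.

With the infrared cutoff at $\omega=\epsilon$, the CEEX master formula reads
\begin{equation}
d\sigma=H\,\epsilon^{\gamma(q)}\,|\M|^2\,d\nu\prod_{i=1}^n d\mu(k_i),\qquad
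1>\omega_1>\dots>\omega_n>\epsilon,\qquad n=0,1,\dots
\label{xs}
\end{equation}
Here $\nu$ stands for the fermion helicities and the lepton direction in the pair rest
frame, reached by a pure boost, and $d\nu$ is the uniform probability measure. The
factor $H$ collects the flux, the two-body phase space, the cuts and the YFS form
factor at unit cutoff. It obeys $0\le H\le H_0$ for a constant $H_0$. The amplitude
with residuals for up to $r$ photons is
\begin{equation}
\M=\sum_{|J|\le r}\ \sum_I\ \prod_{i\in I\setminus J}a_i\prod_{i\notin I\cup J}b_i\;
F_{J,I\cap J}(P-K_I),\qquad K_I=\sum_{i\in I}k_i ,
\label{amp}
\end{equation}
where $I$ and $J$ run over subsets of $\{1,\dots,n\}$. The photons in $I$ belong to
the initial state. The function $F_{J,J'}(X)$ is the residual for the photons in $J$,
of which those in $J'$ are initial, at boson momentum $X$. Like $a$ and $b$, it
includes a normalization factor proportional to $\omega_j$ for each of its photons.
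For $r=2$, Eq.~(\ref{amp}) is Eq.~(7) of Ref.~\cite{kkmc}, the amplitude used by
\KK{MC}-hh.

Let $\|\cdot\|$ be the largest modulus of the components of a four-vector, so that
$\|k\|=\omega$. Let ${\cal D}$ be the set of real $X$ with $P-X$ and $X-Q$ in the
closed forward cone. It contains every $P-K_I$. Both theorems assume the following.

\stmt{Condition (R)}{There are constants $B$, $0<\Delta\le1$ and $0<\kappa\le\frac12$
such that, for every event passing the cuts, each $F_{J,J'}$ is holomorphic at all
complex $X$ within distance $\Delta$ of ${\cal D}$, and there
$|F_{J,J'}(X)|\le B\prod_{j\in J}\omega_j^\kappa\phi_j$.}

This says that the resonance has a finite width and that the residuals are infrared
finite. Let us verify it, with $\kappa=\frac12$, for the tree-level residuals with
$r\le2$, including the exponentiated resonance factor. They depend on $X$ through
$X^2$, $1/X^2$ and powers of $X^2-M^2+iM\Gamma$; a running width only redefines $M$,
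$\Gamma$ and the residue. On ${\cal D}$ we have $X^2\ge s_0$ and $X^0+|\vec X|\le2$.
A displacement of size $\Delta\le\frac14$ therefore changes $X^2$ by at most
$4\sqrt3\Delta+4\Delta^2\le8\Delta$, and we may take
\begin{equation}
\Delta=\min(M\Gamma,s_0)/16 .
\label{delta}
\end{equation}
For the soft behavior, consider an outgoing leg $q$. Put $D_j=2qk_j$,
$S_j=2q\pol_j^*/D_j$, $R_j=\slashed{\pol}_j^*\slashed{k}_j/D_j$ and
$D=D_1+D_2+2k_1k_2$. One emission gives $S_1+R_1$, and its residual $R_1$ is bounded.
Acting on $\bar u(q)$, two emissions give
\[
(S_1+R_1)\,\slashed{\pol}_2^*\,
\frac{\slashed q+\slashed k_1+\slashed k_2+m}{D}+(1\leftrightarrow2)
=\Big[S_1(S_2+R_2)\frac{D_2}{D}+(1\leftrightarrow2)\Big]+{\cal O}(1/D).
\]
Subtracting $S_1S_2+S_1R_2+S_2R_1$ leaves
\[
-\big[2k_1k_2\,S_1S_2+(D_1+2k_1k_2)S_1R_2+(D_2+2k_1k_2)S_2R_1\big]/D+{\cal O}(1/D)
={\cal O}(1/D).
\]
For massive fermions $D$ is at least a constant times $\omega_1+\omega_2$. The same
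holds for an incoming leg of velocity $\beta_q$, since for $k=k_1+k_2\in{\cal K}$
\[
2pk-k^2\ge\tfrac12s_0(k^0-|\vec k|)+2(1-\beta_q)|\vec k| .
\]
Emissions from different legs leave the bounded product $R_1R_2$. The factor $X^2/Q^2$
in the lowest residual of Ref.~\cite{kkmc} adds only bounded terms, of the form
$S_1\,Qk_1/Q^2$ and $S_1S_2\,k_1k_2/Q^2$. The normalized residuals are thus
${\cal O}(\omega_1)$ and
${\cal O}(\omega_1\omega_2/(\omega_1+\omega_2))={\cal O}(\sqrt{\omega_1\omega_2})$.
As $\phi$ is bounded below, (R) follows.

Virtual corrections to the one-photon residual bring in powers of $\ln\omega$, for
which (R) leaves room. We have not checked the coded loop formulas term by term, so
for them (R) is a hypothesis. In particular, tabulated EW form factors must be
represented by analytic fits.

We count as one operation an arithmetic operation on real numbers, the evaluation of a
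standard function, or the drawing of a random number. We assume that $H$ costs
${\cal O}(n+1)$ operations. We also assume that the Taylor coefficients of a residual
in $X$ through degree $p$ cost a polynomial in $p$, as power-series arithmetic gives
for explicit formulas. The order $r$ is fixed throughout.

\stmt{Theorem 1}{Assume {\rm(R)} and let $0<\delta<1$. For every event passing the
cuts, $\M$ can be computed with error at most $\delta B\prod_i\phi_i$ in a number of
operations polynomial in $n$, $1/\Delta$ and $\ln(1/\delta)$.}

\pf The idea is to merge partitions that the resonance cannot tell apart, keeping
their moments. Let $n_\Delta\ge0$ be the least index with
$\sum_{i>n_\Delta}\omega_i\le\Delta/8$. Write $k_i=c_i+d_i$. For $i>n_\Delta$ take
$c_i=0$, and for $i\le n_\Delta$ take for $c_i$ the nearest point of the lattice of
spacing $\Delta/(4n_\Delta)$. Then $\sum_i\|d_i\|\le\Delta/4$. Denote the subset sums
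by $c_I$ and $d_I$. Since $\|c_I\|\le3$, the number of distinct values of $c_I$ is at
most
\begin{equation}
N_c=\min\{2^{n_\Delta},\,(24n_\Delta/\Delta+1)^4\}.
\end{equation}

Fix one of the at most $(2n+1)^r$ pairs $(J,J')$ and let $F=F_{J,J'}$. Replace
$(a_i,b_i)$ by $(1,0)$ for $i\in J'$ and by $(0,1)$ for $i\in J\setminus J'$. The
function
\[
z\longmapsto F(P-c_I-zd_I)=F\big(P-K_I+(1-z)d_I\big)
\]
is holomorphic for $|z|\le3$ and bounded there by $B\prod_{j\in J}\phi_j$. By Cauchy's
estimate, its Taylor polynomial of degree $p$ gives the value at $z=1$ to within
$3^{-p}B\prod_{j\in J}\phi_j$. The moduli of the products of soft factors sum over $I$
to at most $2^{n/2}\prod_{i\notin J}\phi_i$. The total error is therefore at most
$(2n+1)^r2^{n/2}3^{-p}B\prod_i\phi_i$, and $p={\cal O}(n+\ln(1/\delta))$ suffices.

With four-component multi-indices ${\bf m}$, the truncated sum over $I$ equals
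$\sum_c\sum_{|{\bf m}|\le p}A_{\bf m}(c)\,\partial^{\bf m}F(P-c)$, where
\begin{equation}
\prod_{i=1}^n\Big[b_i+a_i\,\zeta^{c_i}\exp\Big(-\sum_\mu d_i^\mu\xi_\mu\Big)\Big]
=\sum_{c,{\bf m}}A_{\bf m}(c)\,\zeta^c\,\xi^{\bf m}
\end{equation}
and the formal symbols obey $\zeta^c\zeta^{c'}=\zeta^{c+c'}$. Multiply in the factors
one at a time, collecting equal powers of $\zeta$ and dropping degrees above $p$ in
$\xi$. At each step at most $N_c$ polynomials with ${\cal O}(p^4)$ coefficients are
multiplied by four one-variable series. Each pair $(J,J')$ thus takes
${\cal O}(nN_cp^5)$ operations and at most $N_c$ Taylor expansions. \done

The proof uses only that each photon chooses among a fixed number of weights, each of
which shifts the argument of an analytic function. It therefore also gives the full
sum of $|\M|^2$ over photon helicities at polynomial cost. In that case the function is
a product of a residual and a conjugate residual and has eight variables. A photon
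outside the residuals has four weights, the helicity averages of $aa^*$, $ab^*$, $ba^*$
and $bb^*$. In the same way the proof covers the $G^n$ partitions among a fixed number
$G$ of emission stages~\cite{ww,acraic}, if the residuals are analytic in the stage
momenta.

Typical events need far fewer expansion points than the worst case. Suppose the
energies form a Poisson process of intensity $\gamma\,d\omega/\omega$ on
$(\epsilon,1)$, with $\gamma\le1$. Then
\begin{equation}
\langle2^n\rangle=\epsilon^{-\gamma},\qquad\text{whereas}\qquad
\langle N_c\rangle\le\big[8(1+\gamma)/\Delta\big]^\gamma\quad\text{for all }\epsilon .
\label{mean}
\end{equation}
To see the second relation, set $\epsilon=0$, which can only increase $n_\Delta$. By
scale invariance $\sum_{i\ge j}\omega_i=\omega_j(1+V)$, where $V$ is independent of
$\omega_j$, has the same law for all $j$, and has mean $\gamma$. Hence
\[
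\langle2^{n_\Delta}\rangle
=1+\sum_{j\ge1}2^{j-1}\Pr\Big[\omega_j>\frac{\Delta}{8(1+V)}\Big]
=\big\langle[8(1+V)/\Delta]^\gamma\big\rangle ,
\]
and Jensen's inequality gives (\ref{mean}).

The dependence on the width cannot be reduced to a logarithm.

\stmt{Proposition}{Unless ${\rm P}={\rm NP}$, no algorithm attains the accuracy of
Theorem~1 in a time polynomial in $n$, $\ln(1/\delta)$, $\ln(1/\Gamma)$ and the number
of input digits, even for $r=0$ and $F=1/(X^2-M^2+iM\Gamma)$.}

\pf It is NP-complete to decide whether given positive integers can be split into two
sets of equal sum~\cite{karp}. Append equally many zeros, and add to every entry a
constant larger than the original total. This gives integers $v_1,\dots,v_n$, with sum
$v$, which have an equal split exactly when the original ones do. Each equal split has
$n/2$ entries on a side.

Fix a one-photon event with photon momentum $K$ and $ab\ne0$. Replace the photon by
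parallel photons $k_i=v_iK/v$ of the same helicity, so that $a_i=a$ and $b_i=b$. With
$M^2=P^2-PK$ we have $(P-K_I)^2-M^2=PK\,(v-2\sum_{i\in I}v_i)/v$. If $S$ subsets $I$
give an equal split, then
\[
\big|iM\Gamma\,\M-S\,(ab)^{n/2}\big|\le M\Gamma\,v\,(|a|+|b|)^n/(PK).
\]
Here $B=2/(M\Gamma)$. Values of $\ln(1/\Gamma)$ and $\ln(1/\delta)$ of order $n+\ln v$
therefore suffice to decide whether $S=0$. \done

Fast amplitudes do not by themselves give fast unweighted events, because the weight
must also be bounded. This is the content of our main result.

\stmt{Theorem 2}{Assume {\rm(R)}. There is a rejection algorithm whose accepted events
have exactly the normalized distribution {\rm(\ref{xs})}, at all multiplicities. Its
weight is bounded by a constant $W$, given in {\rm(\ref{W})}, so a trial is accepted
with probability $\sigma/W$. A trial takes on average at most $C_1+C_2\ln(1/\epsilon)$
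operations. None of $W$, $C_1$ and $C_2$ depends on $\epsilon$.}

As usual in the YFS theory, $\sigma$ is independent of the cutoff up to terms that
vanish with it. An accepted event then costs ${\cal O}(\ln(1/\epsilon))$ operations,
which is the order of the number of photons it contains.

To prepare the proof we divide the photons into hard and soft ones, using a threshold
that decreases with the rank of the photon. At fixed $\nu$ the lepton momenta are
smooth functions of $K\in{\cal K}$. Hence
$|\vec q_i(K)-\vec q_i(K')|\le\Lambda\|K-K'\|$, with $\Lambda$ depending only on
$s_0$. Define
\begin{equation}
\tau=\min\Big\{\frac\Delta2,\frac{m}{10\Lambda},\frac1{10}\Big\},\quad
\lambda=\frac1{20(1+\bar\gamma)},\quad
t_j=\Big(\frac{\tau\lambda\kappa}{2}\Big)^{2/\kappa}e^{-\lambda j},\quad
x=\omega^{\kappa/2}.
\end{equation}
Let $h$ be the largest $j$ with $\omega_j>t_j$, or $0$ if there is none. We call the
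first $h$ photons \emph{hard} and the others \emph{soft}. Equivalently, $h$ photons lie
above $t_h$ and all the others obey $\omega_j\le t_j$. Whatever the multiplicity,
\begin{equation}
\sum_{j>h}x_j\le\frac{\tau\lambda\kappa/2}{e^{\lambda\kappa/2}-1}\le\tau .
\label{sumx}
\end{equation}
The first lemma shows that the soft photons couple almost only to the total current
$a+b$. For $N\ge h$, let $\M_N$ be $\prod_{j>N}(a_j+b_j)$ times the sum (\ref{amp})
for the first $N$ photons alone, with the fermion momenta left unchanged.

\stmt{Lemma 1}{Put $\psi_j=|a_j+b_j|+x_j\phi_j$ and
$U=B(2h+1)^r\prod_{j\le h}\sqrt2\,\phi_j\prod_{j>h}\psi_j$. Then $|\M|\le U$ and
$|\M-\M_N|\le3U\sum_{j>N}x_j$.}

\pf Let $T_j$ shift $X$ to $X-k_j$. A soft photon outside $J$ acts on the residual as
\[
b_j+a_jT_j=(a_j+b_j)+a_j(T_j-1).
\]
Expand the product of these operators. In each term a set ${\cal S}$ of soft photons
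acts by differences on a residual $F$, at a point $Y\in{\cal D}$ fixed by the other
photons. Consider $F(Y-\sum_{j\in{\cal S}}z_jk_j)$. It is holomorphic for
$|z_j|\le1+\omega_j^{-1/2}$, since by (\ref{sumx}) the displacement is at most
$2\sum_{j>h}\omega_j^{1/2}\le2\tau\le\Delta$. The mixed difference is the sum of those
Taylor coefficients in which every $z_j$ has exponent at least one. Cauchy's estimate
and the geometric series give
\[
\Big|\prod_{j\in{\cal S}}(T_j-1)F(Y)\Big|\le\sup|F|\prod_{j\in{\cal S}}\omega_j^{1/2}.
\]
A soft photon therefore contributes either $|a_j+b_j|$ or, through the difference and
its two assignments in $J$ together, at most
$|a_j|\omega_j^{1/2}+2\omega_j^\kappa\phi_j\le3x_j^2\phi_j$. The sum of the two is at
most $\psi_j$, because $x_j\le\frac1{10}$. The hard photons contribute at most
$(2h+1)^r\prod_{j\le h}\sqrt2\phi_j$. This proves the first bound. The difference
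$\M-\M_N$ consists of the terms in which some $j>N$ does not contribute $a_j+b_j$.
Since $3x_j^2\phi_j\le3x_j\psi_j$, the second bound follows. \done

The total current depends on the final lepton momenta, which are unknown until all
photons have been generated. The second lemma lets us use provisional momenta.

\stmt{Lemma 2}{Let $\omega\le t_0$ and $x=\omega^{\kappa/2}$. Let $q'$ be the lepton
momenta obtained, at the same $\nu$, by leaving out the soft photons of energy at most
$\omega$. Denote quantities evaluated at $q'$ by primes. Then, for every photon
direction,
\[
\phi\le e^{x/5}\phi',\qquad|b-b'|\le x\phi'/6,\qquad
\gamma(q')-\gamma(q)\le x\bar\gamma .
\]}

\pf By (\ref{sumx}) the omitted energy is at most $\omega^{1/2}\tau\le x\tau$. Let
$u_i=q_i/m$, and let $y_i$ be the relative rapidity of $u_i$ and $u_i'$. Then
\[
y_i\le2\sinh(y_i/2)=\sqrt{-(u_i-u_i')^2}\le\Lambda x\tau/m\le x/10\equiv y\le0.01 .
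\]
For forward $v$ the ratio $u_iv/u_i'v$ lies between $e^{-y}$ and $e^y$. This gives
$\phi^2\le e^{4y}\phi'^2$, the first claim. Next,
\[
-\Big(\frac{u_i}{u_ik}-\frac{u_i'}{u_i'k}\Big)^2
\le\frac{2(\cosh y-1)}{(u_ik)(u_i'k)}\le\frac{(e^y-1)^2}{(u_i'k)^2}.
\]
Positivity of $|b'|^2$ says that
$(u_1'k)^{-2}+(u_2'k)^{-2}\le2u_1'u_2'/[(u_1'k)(u_2'k)]$. Adding the two legs, we get
$|b-b'|\le\sqrt2(e^y-1)\phi'\le x\phi'/6$. Finally,
$|a+b'|^2-|a+b|^2\le2|a+b'|\,|b-b'|\le x\phi'^2$, and we average over angles. \done

\noindent{\it Proof of Theorem 2.} We describe a trial in three steps, bound its
weight, and then show how to decide on acceptance.

\emph{(i) The number of hard photons.} Put $l_h=\ln[4/(s_0t_h)]=l_0+\lambda h$. Draw
$h$ with probability
\begin{equation}
\pi_h=\frac{(2h+1)^{2r}}{\cal N}\,\frac{(2.1\,\bar\gamma\,l_h)^h}{h!},
\end{equation}
where ${\cal N}\ge1$ normalizes the sum. Use
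$l_h^h/h!\le e^{3\bar\gamma l_h}/(3\bar\gamma)^h$ and
$0.7\,e^{3\bar\gamma\lambda}<0.82$. They show that $\pi_h$ has an exponential tail and
that
\[
{\cal N}\le c_r\,e^{3\bar\gamma l_0},\qquad c_r=\sum_{h\ge0}(2h+1)^{2r}\,0.82^h .
\]

\emph{(ii) The hard photons.} We use the initial/final-state parametrization of phase
space of Ref.~\cite{kkmc}. Let $\bar\phi_F$ be $\phi_F$ with $\beta$ taken at
$Q^2=P^2$. Label each photon initial or final, in proportion to the angular averages of
$\phi_I^2$ and $\bar\phi_F^2$, and draw all helicities uniformly.

An initial photon is drawn in the cms with angular density $\propto\phi_I^2$ and
log-uniform energy in $(t_h,4/s_0)$. Let $X$ be $P$ minus the initial photons. The
lepton axis is drawn isotropically in the pair rest frame. A final photon is drawn in
that frame with angular density $\propto\bar\phi_F^2$ and log-uniform $kQ/Q^2$ in
$(t_h/2,2/s_0)$. Both windows have logarithmic length $l_h$. Both cover $t_h<\omega<1$,
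because $\omega Q^2/2\le kQ\le2\omega$.

These scaled momenta fix $\chi=(Q+K_F)^2/Q^2\ge1$, where $K_F$ is the sum of the final
photons. Set $Q^2=X^2/\chi$, boost to the rest frame of $Q+K_F$, and boost the result
to total momentum $X$. The measure $\phi_F^2d\mu$ is Lorentz and scale invariant, and
$d^4Q=\frac12Q^2dQ^2\,d^3u/u^0$ in terms of the pair velocity $u$. The Jacobian is thus
\[
\int d^4Q\;\delta^4(X-Q-K_F)\ \longrightarrow\
\int dQ^2\,\frac{Q^2}{X^2}\,\delta(X^2-\chi Q^2)=\chi^{-2}.
\]
Reject the trial unless the total photon momentum lies in ${\cal K}$ and all cms
energies exceed $\max(t_h,\epsilon)$. Otherwise keep it with probability
$\chi^{-2}\prod_{\rm final}\phi_F^2/\bar\phi_F^2\le1$. Sum over the labels and order
the energies. The survivors have the density
\begin{equation}
f_{\rm hard}={\cal N}^{-1}(2h+1)^{2r}\prod_{j\le h}2.1\,\phi^2(k_j;q^H)
\end{equation}
with respect to $d\nu\prod d\mu$, where $q^H$ are the lepton momenta at this stage.

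\emph{(iii) The soft photons.} Let $\omega$ run down from $t_h$ to $\epsilon$; if
$t_h\le\epsilon$ this step is empty. Emit photons at the rate $g\,d\mu$, where
\begin{equation}
g=|a+b'|^2+x\,\phi'^2 .
\end{equation}
The momenta $q'$ start at $q^H$ and are recomputed, at fixed $\nu$, after each
emission. Since $g\le3\phi'^2$, the veto method~\cite{thin} does this exactly, with at
most $3\bar\gamma\ln(1/\epsilon)$ candidates on average. Their directions are drawn in
the rest frames of the two dipoles. Reject the trial if some $\omega_j$ exceeds $t_j$,
if $K$ leaves ${\cal K}$, or if the final event fails the cuts. The survivors have the
density
\begin{equation}
f_{\rm soft}=\prod_{j>h}g_j\;
\exp\Big[-\int_\epsilon^{t_h}\frac{d\omega}{\omega}\int\frac{d^2\hat k}{4\pi}\,g\Big].
\end{equation}
The exponent is a sum of at most $n+1$ elementary integrals. No further Jacobian
arises, because $\nu$ and the $k_j$ are the variables of (\ref{xs}). Each event in
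(\ref{xs}) is reached through exactly one value of $h$.

\emph{(iv) The weight.} It is
$w=H\epsilon^{\gamma(q)}|\M|^2/(f_{\rm hard}f_{\rm soft})$. Let $w_U$ be the same
expression with $|\M|$ replaced by $U$, so that $w\le w_U$ by Lemma~1. We bound the
factors of $w_U$ with Lemma~2. For a hard photon,
\[
2\phi_j^2\le2e^{0.04}\phi^2(k_j;q^H)\le2.1\,\phi^2(k_j;q^H).
\]
For a soft photon, $\psi_j\le|a_j+b_j'|+2x_j\phi_j'$. Schwarz's inequality then gives
$\psi_j^2\le(1+4x_j)g_j$, and by (\ref{sumx}) the factors $1+4x_j$ multiply to at most
$e^{0.4}$. The ratio of $\epsilon^{\gamma(q)}$ to the exponential in $f_{\rm soft}$ is
at most
\[
\exp\int_0^{t_0}\frac{d\omega}{\omega}\,2x\bar\gamma
=e^{2\bar\gamma\lambda\tau}\le e^{0.01}.
\]
Since $e^{0.41}<2$, we obtain for all $n$ and $\epsilon$
\begin{equation}
w\le w_U\le W\equiv2H_0B^2{\cal N}
\le2c_rH_0B^2\Big(\frac4{s_0t_0}\Big)^{3\bar\gamma}.
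\label{W}
\end{equation}
Draw $\varrho$ uniformly in $(0,1)$ and accept if $\varrho<w/W$. A trial then yields
accepted events with measure exactly $d\sigma/W$.

\emph{(v) The decision.} We need only know on which side of $\varrho$ the number
$w/W=(w_U/W)|\M|^2/U^2$ lies. The factor $w_U/W\le1$ costs ${\cal O}(n+1)$ operations.
For $i=1,2,\dots$ put
\[
\delta=2^{-i-2},\qquad\eta=\Big(\frac{\delta}{6C_0}\Big)^2,\qquad
C_0=\sum_{j\ge1}e^{-\lambda\kappa j/4},
\]
and let $N$ be $h$ plus the number of soft photons with $x_j>\eta$. Soft photons obey
$x_j\le e^{-\lambda\kappa j/2}$. Hence
\[
N\le h+\frac{2\ln(1/\eta)}{\lambda\kappa},\qquad
\sum_{j>N}x_j\le\sqrt\eta\,C_0=\frac\delta6 ,
\]
and Lemma~1 gives $|\M-\M_N|\le\delta U/2$.

Compute $\M_N$ by applying Theorem~1 to the first $N$ photons with accuracy
$\delta\eta^N/2$. Its proof applies unchanged, as all the arguments $P-K_I$ still lie
in ${\cal D}$. The retained soft photons have $\psi_j\ge\eta\phi_j$, so the additional
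error is at most $\delta U/2$. We now know $\M$ to within $\delta U$, and therefore
$w/W$ to within $3\delta<2^{-i}$. Stop if $\varrho$ is farther than $2^{-i}$ from this
estimate; the decision is then the exact one.

For any event, stage $i$ is reached with probability at most $2^{2-i}$. It costs
${\cal O}(n)$ operations plus a polynomial in $h$ and $i$ that does not depend on
$\epsilon$. The sum over $i$ converges, $h$ has an exponential tail, and
$\langle n\rangle\le\langle h\rangle+3\bar\gamma\ln(1/\epsilon)$. This proves the bound
on the mean cost. \done

For hadron scattering, $\hat s=x_1x_2s$ ranges over a compact interval. With the
constants chosen uniformly on it, $W$ has a common upper bound $W_*$. One draws the
flavor and $x_{1,2}$ from the (non-negative) parton densities, runs one trial, and
accepts with probability $w/W_*$. The shower is then attached as in
Ref.~\cite{kkmchh}. The result is the \KK{MC}-hh distribution with no overweight
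events.

In Table~1 we set these results beside the standard CEEX algorithm of Ref.~\cite{kkmc}.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Standard algorithm & This work\\
\hline
One helicity amplitude & $2^n$ partitions & ${\rm poly}(n,1/\Delta,\ln(1/\delta))$\\
Full sum over photon helicities & $4^n$ terms & ${\rm poly}(n,1/\Delta,\ln(1/\delta))$\\
Bound on the weight & grows as $2^n$ & independent of $n$ and $\epsilon$\\
Mean cost of a trial & $\epsilon^{-\gamma}$ partitions & $C_1+C_2\ln(1/\epsilon)$\\
\hline
\end{tabular}
\\[1em]
{\bf Table 1.} Scaling of the Cost of CEEX with Multiplicity and Infrared Cutoff.
\end{center}
The factor $2^n$ in the standard weight can be absorbed by doubling the crude
multiplicity~\cite{kkmc}, but the acceptance then falls as a power of $\epsilon$.
\KK{MC}ee retains a cutoff-dependent weight tail and a small fraction of overweight
events~\cite{kkmcee}. ACRAIC~\cite{acraic} automates the sum over $G^n$ partitions. It
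has its own treatment of soft photons and can restrict the residuals to the hardest
ones. The program of Ref.~\cite{dave} generates at most five photons by default. We
know of no earlier CEEX algorithm with a polynomial bound on the cost at guaranteed
accuracy, or with a weight bound uniform in the cutoff.

Several of our ingredients are known. That photons with $\omega\ll\Gamma$ couple to the
total current goes back to Ref.~\cite{gps}; Lemma~1 is a quantitative form of this
fact for any multiplicity. Theorem~1 combines the moment expansions of the fast
multipole method~\cite{fmm} with the standard dynamic program for subset sums.
Step~(ii) follows Ref.~\cite{kkmc}, and step~(v) is an instance of the series method
for exact sampling~\cite{devroye}. What we add is their application to the coherent
sum, together with the rank-dependent threshold that controls the resonance and the
recoil at once.

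In conclusion, under Condition (R) the ${\cal O}(\alpha^2L)$ CEEX distribution of
\KK{MC}-hh, and its extension to residuals of any fixed order, can be evaluated in
polynomial time and sampled exactly at a cost linear in the mean photon multiplicity.
The perturbative accuracy remains that of the residuals supplied. The gain is in
scaling, and our constants come from worst-case inequalities; the bound (\ref{W}) is
far too large to serve as a practical maximum weight. At the Z peak with $\gamma=0.2$,
Eqs.~(\ref{delta}) and (\ref{mean}) give at most $4.3$ expansion points on average,
against $10$ partitions at $\epsilon=10^{-5}$ and $100$ at $\epsilon=10^{-10}$. An
expansion point costs more than a partition, so we claim no saving of CPU time at
present cutoffs. Finding where the two methods cross requires an implementation.

\end{document}
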